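\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\il}[1]{\text{\textbf{IL}\textsf{#1}}}
\newcommand{\ilgen}[1]{\text{\textbf{IL}\textsubscript{gen}\textsf{#1}}}
\newcommand{\kgen}[1]{\text{(\textsf{#1})\textsubscript{gen}}}
\newcommand{\EXS}{\textsf{EXPSPACE}}
\newcommand{\PS}{\textsf{PSPACE}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\eps}{\varepsilon}

\title{The interpretability logic of Peano arithmetic is \EXS-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that \il{M}, the interpretability logic of Peano arithmetic, is \EXS-complete.
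In particular, unlike \il{}, \il{W} and \il{P}, it is not in \PS.
The upper bound rests on the way Mikec and Vukovi\'c \cite{MV} obtain generalized Veltman models from labels.
We also show that every \il{M}-consistent formula has a generalized model of doubly exponential size, and that some formulas need doubly exponential models.
Finally, we obtain \EXS-completeness for formulas of modal depth two, for formulas in one variable, and for the logic $\il{M}^\omega$ of true interpretability principles.
\end{abstract}

\section{Introduction}
\subsection{Interpretability logics}

Modal formulas are built from propositional variables and $\bot$ by means of $\to$ and a binary modality $\rhd$.
We use the customary Boolean abbreviations, and write $\square A$ for $\neg A\rhd\bot$ and $\Diamond A$ for $\neg\square\neg A$.
The symbol $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly than $\to$.
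The length $|A|$ is the number of symbols in $A$, a variable counting as one symbol.
The modal depth of $A$ is the nesting depth of $\rhd$ in $A$.

\begin{definition}
The logic \il{} is the closure under modus ponens and necessitation of the classical tautologies and all instances of:
\begin{enumerate}
\item[K] $\square(A\to B)\to(\square A\to\square B)$;
\item[L] $\square(\square A\to A)\to\square A$;
\item[J1] $\square(A\to B)\to A\rhd B$;
\item[J2] $(A\rhd B)\wedge(B\rhd C)\to A\rhd C$;
\item[J3] $(A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C$;
\item[J4] $A\rhd B\to(\Diamond A\to\Diamond B)$;
\item[J5] $\Diamond A\rhd A$.
\end{enumerate}
The logic \il{M} has in addition Montagna's principle \textsf{M}: $A\rhd B\to A\wedge\square C\rhd B\wedge\square C$.
\end{definition}

In the intended reading, variables stand for arithmetical sentences and $A\rhd B$ says that $\mathsf{PA}+A$ interprets $\mathsf{PA}+B$.
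By a theorem of Berarducci \cite{Ber} and Shavrukov \cite{Sha}, \il{M} consists of the formulas all of whose arithmetical instances are provable in $\mathsf{PA}$.
They also identified the formulas all of whose instances are true.
These form the logic $\il{M}^\omega$, the closure under modus ponens of \il{M} together with all formulas $\square A\to A$.
H\'ajek and Montagna \cite{HM} showed that \il{M} is the logic of $\Pi_1$-conservativity as well.

\subsection{Semantics}

We need two kinds of relational models.
In both, $W$ is a non-empty set, $R$ is a transitive relation on $W$ without infinite ascending chains, and $R[w]=\{u:wRu\}$.
Forcing commutes with the Boolean connectives.

\begin{definition}[\cite{dJV}]
In an \emph{ordinary Veltman model} $(W,R,\{S_w:w\in W\},\Vdash)$, each $S_w$ is a preorder on $R[w]$ such that $wRuRv$ implies $uS_wv$.
A world $w$ forces $A\rhd B$ if every $u\in R[w]$ that forces $A$ has an $S_w$-successor that forces $B$.
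The model is an \emph{\il{M}-model} if $uS_wv$ always implies $R[v]\subseteq R[u]$.
\end{definition}

\begin{definition}[Verbrugge; see \cite{Overview,MV}]
In a \emph{generalized Veltman model}, each $S_w$ relates elements of $R[w]$ to non-empty subsets of $R[w]$, subject to these conditions:
\begin{itemize}
\item[a)] $uS_w\{u\}$ for all $u\in R[w]$;
\item[b)] $uS_w\bigcup_{v\in V}U_v$ whenever $uS_wV$ and $vS_wU_v$ for all $v\in V$;
\item[c)] $uS_w\{v\}$ whenever $wRuRv$;
\item[d)] $uS_wU$ whenever $uS_wV$ and $V\subseteq U\subseteq R[w]$.
\end{itemize}
A world $w$ forces $A\rhd B$ if for every $u\in R[w]$ that forces $A$ there is a set $V$ of worlds forcing $B$ with $uS_wV$.
The model is an \emph{\ilgen{M}-model} if it has the property \kgen{M}:
\[
uS_wV\ \Rightarrow\ (\exists V'\subseteq V)\big(uS_wV'\ \&\ (\forall v\in V')\,R[v]\subseteq R[u]\big).
\]
\end{definition}

The logic \il{M} is sound for both classes, and complete w.r.t.\ finite \il{M}-models \cite{dJV}.
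An \il{M}-model can be viewed as an \ilgen{M}-model with the same worlds and the same forcing: relate $u$ to those $V\subseteq R[w]$ that contain an $S_w$-successor of $u$.
Note that in every \ilgen{M}-model:
\begin{equation}\label{eq:M}
w\Vdash A\rhd B,\ \ wRu,\ \ u\Vdash A\quad\Rightarrow\quad(\exists v\in R[w])\big(v\Vdash B\ \&\ R[v]\subseteq R[u]\big).
\end{equation}

\subsection{Decidability and complexity}

The table below lists the complexity of provability in four basic interpretability logics. Its last line is new.
Hardness always refers to polynomial-time many-one reductions.

\begin{center}
\begin{tabular}{c|c|c|c}
logic & principle & complexity & source\\ \hline
\il{} & & \PS-complete & \cite{BJ,MPV}\\ \hline
\il{W} & $A\rhd B\to A\rhd B\wedge\square\neg A$ & \PS-complete & \cite{Mik}\\ \hline
\il{P} & $A\rhd B\to\square(A\rhd B)$ & \PS-complete & \cite{Mik}\\ \hline
\il{M} & $A\rhd B\to A\wedge\square C\rhd B\wedge\square C$ & \EXS-complete & Theorem \ref{thm:main}\\ \hline
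\end{tabular}
\end{center}

Decidability of \il{M} goes back to de Jongh and Veltman \cite{dJV}.
The logic is \PS-hard because it conservatively extends the provability logic \textbf{GL}, which is \PS-complete \cite{CZ}.
We know of no better bounds in the literature.
Bou and Joosten \cite{BJ} showed that even the closed fragment of \il{} is \PS-hard.
Mikec, Pakhomov and Vukovi\'c \cite{MPV} placed \il{} in \PS{} and asked whether this extends to \il{M} and the other decidable systems.
Mikec \cite{Mik} answered the question positively for \il{W} and \il{P}.
The survey \cite{Overview} records the hope that \il{M} is \PS-complete too, and reports that a proof had turned out to be unexpectedly hard to finish.

\vskip 2ex
We show that \il{M} is \EXS-complete, so the answer for \il{M} is negative, with no complexity-theoretic assumption.
We also bound the size of models.
A consistent formula of length $\ell$ has an \ilgen{M}-model with $2^{2^{O(\ell\log\ell)}}$ worlds (Theorem \ref{thm:upper}), and $2^{2^{\Omega(\ell)}}$ worlds can be necessary (Theorem \ref{thm:large}).

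\vskip 2ex
The upper bound uses an idea of Mikec and Vukovi\'c \cite{MV}.
In their completeness proofs, $uS_wV$ holds when each label of $u$ over $w$, in the sense of \cite{BGJ}, is a label of some element of $V$.
Different labels can thus be served by different worlds, and a world can carry several labels at once.
We apply this definition to finite structures with linearly many labels.
We then choose witnesses with maximal sets of boxed formulas, in the spirit of Fine's selection of maximal points \cite{Fine}.
This makes it unnecessary to meet the same demand twice along a branch.

\vskip 2ex
The lower bound exploits (\ref{eq:M}).
A sequence of worlds with decreasing sets $R[x]$ can store a word, and the $\rhd$-formulas true in these worlds produce another such sequence one level higher.
In this way a short formula describes a composition of finite transducers, which may handle words of exponential length.
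The transducers can lose input letters.
We deal with this by counting at the end of the computation, as is done for lossy channel systems \cite{Sch}.

\section{Small models w.r.t.\ generalized semantics}

By an MCS we mean a maximal \il{M}-consistent set of formulas.
For an MCS $u$, let $u^\square$ be the set of formulas of the form $\square\neg A$ that belong to $u$.

\begin{definition}[\cite{BGJ}, in the form used in \cite{MV}]
For MCS's $w,u$ and a set of formulas $S$, write $w\prec_Su$ if $\neg A,\square\neg A\in u$ whenever $A\rhd\bigvee_{G\in S'}\neg G\in w$ for some finite $S'\subseteq S$.
\end{definition}

We abbreviate $\prec_\emptyset$ to $\prec$, and $\prec_{\{\neg C\}}$ to $\prec^C$.
The latter is the critical successor relation of \cite{dJV}, and $\prec^\bot$ equals $\prec$.
Observe that $w\prec u$ holds if and only if $\neg A,\square\neg A\in u$ for all $\square\neg A\in w^\square$.

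\begin{lemma}[\cite{BGJ}, Lemmas 3.2, 3.4, 3.5 and 3.7]\label{lem:labels}
The following hold for all MCS's $w,u,v$.
\begin{itemize}
\item[a)] If $w\prec_Su$, then $S\subseteq u$, and $w\prec_Tu$ for all $T\subseteq S$.
\item[b)] If $w\prec_Su\prec v$, then $w\prec_Sv$.
\item[c)] If $B\rhd C\notin w$, then $w\prec^Cx$ and $B,\square\neg B\in x$ for some MCS $x$.
\item[d)] If $A\rhd B\in w$, $w\prec_Su$ and $A\in u$, then $w\prec_Sx$ and $B\in x$ for some MCS $x$.
\item[e)] If $w\prec_Su$, then $w\prec_{S\cup u^\square}u$.
\end{itemize}
\end{lemma}

Fix a formula $F$ for the rest of this section.
Let $\mathcal D$ consist of $\bot$ and the subformulas of $F$.
Let $\Phi$ consist of $\bot$ and all $A$ and $B$ with $A\rhd B\in\mathcal D$, and put
\[
m=|\Phi|,\qquad \nu=(m^2+1)^m .
\]
A \emph{type} is a set $t\subseteq\mathcal D\setminus\{\bot\}$ such that each $A\to B\in\mathcal D$ belongs to $t$ exactly when $A\notin t$ or $B\in t$.

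\subsection{Labelled structures}

We first isolate the properties of labels that the construction from \cite{MV} needs.

\begin{definition}
A \emph{labelled structure} consists of a finite non-empty strict partial order $(W,R)$, relations $R^C\subseteq R$ for $C\in\Phi$ with $R^\bot=R$, and a type $\tp(w)$ for each $w\in W$, such that:
\begin{itemize}
\item[(L1)] if $wR^Cu$, then $C\notin\tp(u)$;
\item[(L2)] if $wR^CuRv$, then $wR^Cv$;
\item[(L3)] if $B\rhd C\in\mathcal D\setminus\tp(w)$, then $wR^Cu$ and $B\in\tp(u)$ for some $u$;
\item[(L4)] if $A\rhd B\in\tp(w)$, $wR^Cu$ and $A\in\tp(u)$, then $wR^Cv$, $B\in\tp(v)$ and $R[v]\subseteq R[u]$ for some $v$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
Given a labelled structure, put $w\Vdash p\Leftrightarrow p\in\tp(w)$, and for $u\in R[w]$ and $V\subseteq R[w]$ put
\[
uS_wV\ \Leftrightarrow\ (\forall C\in\Phi)\big(wR^Cu\Rightarrow(\exists v\in V)(wR^Cv\ \&\ R[v]\subseteq R[u])\big).
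\]
This is an \ilgen{M}-model, and $w\Vdash G\Leftrightarrow G\in\tp(w)$ for all $w\in W$ and $G\in\mathcal D$.
\end{lemma}
\begin{proof}
If $uS_wV$, the label $\bot$ shows that $V\neq\emptyset$.
Conditions a) and d) are immediate, and c) follows from (L2) and the transitivity of $R$.
For b), let $uS_wV$, let $vS_wU_v$ for all $v\in V$, and let $wR^Cu$.
Two uses of the definition give $v\in V$ and $z\in U_v$ with $wR^Cz$ and $R[z]\subseteq R[v]\subseteq R[u]$, as required.
For \kgen{M}, take $V'=\{v\in V:R[v]\subseteq R[u]\}$.

The last claim is shown by induction on $G$, and only $\rhd$ needs attention.
Let $A\rhd B\in\tp(w)$, $wRu$ and $u\Vdash A$.
Then (L4) gives $uS_w\{v\in R[w]:B\in\tp(v)\}$, and all elements of this set force $B$.
Now let $B\rhd C\in\mathcal D\setminus\tp(w)$, and take $u$ as in (L3), so that $u\Vdash B$.
Every $V$ with $uS_wV$ contains some $v$ with $wR^Cv$, and $v\nVdash C$ by (L1).
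\end{proof}

\subsection{Maximal witnesses}

\begin{definition}
A \emph{$(B,C)$-witness over} an MCS $w$ is an MCS $v$ with $w\prec^Cv$ and $B\in v$.
It is \emph{maximal} if no $(B,C)$-witness $x$ over $w$ satisfies $v^\square\subsetneq x^\square$.
\end{definition}

\begin{lemma}\label{lem:witness}
Let $w$ be an MCS, and let ``witness'' mean ``$(B,C)$-witness over $w$''.
\begin{itemize}
\item[a)] If $A\rhd B\in w$, $w\prec^Cu$ and $A\in u$, then there is a witness $v$ with $u^\square\subseteq v^\square$.
\item[b)] For every witness $v$ there is a maximal witness $x$ with $v^\square\subseteq x^\square$.
\item[c)] If $v$ is a maximal witness, then $\square\neg B\in v$ and $w^\square\subsetneq v^\square$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Lemma \ref{lem:labels}e) gives $w\prec_Su$ for $S=\{\neg C\}\cup u^\square$. Apply parts d) and a) of that lemma.

b) The witnesses are the MCS's that include
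$\Gamma=\{B\}\cup\{\neg A,\square\neg A:A\rhd C\in w\}$.
Consider the sets $X\supseteq v^\square$ of formulas of the form $\square\neg A$ for which $\Gamma\cup X$ is consistent.
By Zorn's lemma one of them is maximal. Any MCS $x$ that includes it and $\Gamma$ is as required.

c) Suppose $\square\neg B\notin v$, that is, $B\rhd\bot\notin v$.
Lemma \ref{lem:labels}c) gives $x$ with $v\prec x$ and $B,\square\neg B\in x$.
By Lemma \ref{lem:labels}b), $x$ is a witness, and $v^\square\subsetneq x^\square$ contradicts maximality.
Finally, $w\prec v$ and $B\in v$ imply $w^\square\subseteq v^\square$ and $\square\neg B\notin w$.
\end{proof}

\subsection{Positions}

Our labelled structure will be a tree of blocks, where all worlds in a block have the same $R$-successors.
We now describe its branches.

A \emph{name} is a finite sequence of elements of $\Phi\times\Phi$, and $\eps$ is the empty sequence.
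We write $\sigma(B,C)$ for $\sigma$ followed by $(B,C)$. This name is meant for a $(B,C)$-witness over $\sigma$.
If $\tau=\sigma(B,C)$, we put $\tau^-=\sigma$.

A \emph{branch} $\pi=(Z_0,\dots,Z_h;\tp)$ consists of pairwise disjoint, finite, non-empty sets of names $Z_i$, called \emph{blocks}, and a type $\tp(\sigma)$ for each name $\sigma$ in these blocks.
Write $r(\sigma)=i$ if $\sigma\in Z_i$.
We require that $Z_0=\{\eps\}$, and that for each name $\tau\neq\eps$ of $\pi$ the name $\tau^-$ lies in an earlier block.
For names of $\pi$ and $C\in\Phi\setminus\{\bot\}$ define:
\begin{align*}
\sigma R_\pi\tau&\ \Leftrightarrow\ \tau\neq\eps\text{ and }r(\sigma)\le r(\tau^-);\\
\sigma R^C_\pi\tau&\ \Leftrightarrow\ \pi\text{ has a name }\rho\text{ of the form }\sigma(B,C)\text{ with }\rho=\tau\text{ or }\rho R_\pi\tau.
\end{align*}
Put $R_\pi^\bot=R_\pi$.
The relation $R_\pi$ is transitive and strictly increases $r$.
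It follows that for all $C\in\Phi$ and all names of $\pi$:
\begin{equation}\label{eq:branch}
R_\pi^C\subseteq R_\pi,\qquad \sigma\,R^C_\pi\,\sigma(B,C),\qquad \sigma R_\pi^C\tau R_\pi\rho\ \Rightarrow\ \sigma R^C_\pi\rho .
\end{equation}
An \emph{initial part} of $\pi$ is obtained by keeping $Z_0,\dots,Z_i$ for some $i\le h$.
Its relations are the restrictions of those of $\pi$.

\begin{definition}
A branch $\pi=(Z_0,\dots,Z_h;\tp)$ is a \emph{position} if:
\begin{itemize}
\item[(P1)] all its names have length at most $m$;
\item[(P2)] $F\in\tp(\eps)$, and $B\in\tp(\sigma(B,C))$ for all names $\sigma(B,C)$ of $\pi$;
\item[(P3)] $\sigma R^C_\pi\tau$ implies $C\notin\tp(\tau)$.
\end{itemize}
The position \emph{requests} the name $\sigma(B,C)$ if one of the following holds:
\begin{itemize}
\item[(i)] $\sigma\in Z_h$ and $B\rhd C\in\mathcal D\setminus\tp(\sigma)$;
\item[(ii)] there are $\tau\in Z_h$ and $A\in\tp(\tau)$ such that $\sigma R_\pi^C\tau$ and $A\rhd B\in\tp(\sigma)$.
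\end{itemize}
The position $\pi$ is \emph{good} if for every requested name $\rho\notin Z_h$ some good position is obtained from $\pi$ by appending one block that contains $\rho$.
\end{definition}

There are at most $\nu$ names of length at most $m$.
Hence a position has at most $\nu$ blocks, and the recursion in the definition of goodness is well founded.

\begin{lemma}\label{lem:good}
If $F$ is \il{M}-consistent, there is a good position with one block.
\end{lemma}
\begin{proof}
Call a branch $\pi=(Z_0,\dots,Z_h;\tp)$ \emph{canonical} if there are sets $X_0\subseteq\dots\subseteq X_h$ and an MCS $w_\sigma$ for each name $\sigma$ of $\pi$ such that:
\begin{itemize}
\item[(C1)] $F\in w_\eps$, $\tp(\sigma)=w_\sigma\cap\mathcal D$ and $w_\sigma^\square=X_{r(\sigma)}$;
\item[(C2)] each $w_{\sigma(B,C)}$ is a maximal $(B,C)$-witness over $w_\sigma$;
\item[(C3)] if $\sigma$ is a name of $\pi$, $B,C\in\Phi$, and $v^\square=X_h$ for some maximal $(B,C)$-witness $v$ over $w_\sigma$, then $\sigma(B,C)\in Z_h$.
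\end{itemize}
Any MCS containing $F$ gives a canonical branch with one block, since (C3) then holds vacuously by Lemma \ref{lem:witness}c).
So it is enough to show that every canonical branch $\pi$ is a good position.

First we check that
\begin{equation}\label{eq:prec}
\sigma R^C_\pi\tau\ \Rightarrow\ w_\sigma\prec^Cw_\tau .
\end{equation}
If $\sigma R_\pi\tau$, then $w_\sigma^\square\subseteq w_{\tau^-}^\square$ and $w_{\tau^-}\prec w_\tau$, so $w_\sigma\prec w_\tau$.
This is the case $C=\bot$. The other cases follow from it by (C2) and Lemma \ref{lem:labels}b).

Now (P2) is clear, and (P3) follows from (\ref{eq:prec}).
If (P1) failed, some name of $\pi$ would have two entries with the same first component $B$.
Let $\rho$ and $\rho'$ be its initial segments ending in these entries, $\rho$ being the shorter one.
Then $\rho R_\pi\rho'$, so $w_\rho\prec w_{\rho'}$.
This is impossible, because $B\in w_{\rho'}$ and, by Lemma \ref{lem:witness}c), $\square\neg B\in w_\rho$.
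Thus $\pi$ is a position.

\vskip 1ex
We prove goodness by downward induction on $h$.
Suppose $\pi$ requests $\rho=\sigma(B,C)\notin Z_h$.
There is a $(B,C)$-witness $v$ over $w_\sigma$ with $X_h\subseteq v^\square$.
In case (i) this follows from Lemma \ref{lem:labels}c), and in case (ii) from (\ref{eq:prec}) and Lemma \ref{lem:witness}a).
By Lemma \ref{lem:witness}b) we may take $v$ to be maximal.
Put $X_{h+1}=v^\square$. Since $\rho\notin Z_h$, (C3) gives $X_h\subsetneq X_{h+1}$.

Let $Z_{h+1}$ consist of all names $\tau(B',C')$ such that $\tau$ is a name of $\pi$ and $x^\square=X_{h+1}$ for some maximal $(B',C')$-witness $x$ over $w_\tau$.
Then $\rho\in Z_{h+1}$.
No element $\tau(B',C')$ of $Z_{h+1}$ is a name of $\pi$, as otherwise
$w_{\tau(B',C')}^\square\subseteq X_h\subsetneq x^\square$ would contradict (C2).
Attach to each new name one such witness $x$ and the type $x\cap\mathcal D$.
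The longer branch satisfies (C1) and (C2).
It satisfies (C3) for old names by construction, and for new names vacuously, by Lemma \ref{lem:witness}c).
So it is canonical, and the induction hypothesis shows that it is a good position.
\end{proof}

\begin{lemma}\label{lem:tree}
If there is a good position with one block, then $F$ is satisfied in an \ilgen{M}-model with at most $\nu^{\nu+1}$ worlds.
\end{lemma}
\begin{proof}
Grow a tree of good positions from the given one.
For each node $\pi$ and each name outside its last block that $\pi$ requests, choose one child as in the definition of goodness.
The tree has at most $\nu$ levels and each node has at most $\nu$ children, so there are at most $\nu^\nu$ nodes.

Let $W$ consist of the pairs $(\pi,\sigma)$ where $\pi$ is a node and $\sigma$ is in its last block.
Such a pair has the type that $\sigma$ has in $\pi$. Put $R=R^\bot$, where
\[
(\pi',\sigma)R^C(\pi,\tau)\ \Leftrightarrow\ \pi'\text{ is an initial part of }\pi\text{ and }\sigma R^C_\pi\tau .
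\]
Then $R$ is a strict partial order. By (\ref{eq:branch}) we have $R^C\subseteq R$ and (L2), and (P3) gives (L1).
The definition of $R_\pi$ also shows that for any two worlds $(\pi',\sigma)$ and $(\pi,\tau)$:
\begin{equation}\label{eq:incl}
\pi'\text{ is an initial part of }\pi\ \Rightarrow\ R[(\pi,\tau)]\subseteq R[(\pi',\sigma)].
\end{equation}

For (L3), let $w=(\pi,\sigma)$ and $B\rhd C\in\mathcal D\setminus\tp(w)$.
For (L4), let $w=(\pi',\sigma)$ and $u=(\pi,\tau)$ satisfy its assumptions.
In either case $\pi$ requests $\sigma(B,C)$.
So there is a world $v=(\pi^+,\sigma(B,C))$ where $\pi^+$ is $\pi$ or a child of $\pi$.
We have $wR^Cv$ by (\ref{eq:branch}) and $B\in\tp(v)$ by (P2).
In the case of (L4), we also have $R[v]\subseteq R[u]$ by (\ref{eq:incl}).

Thus we have a labelled structure in which the type of the root contains $F$, and Lemma \ref{lem:model} applies.
\end{proof}

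\begin{theorem}\label{thm:upper}
Every \il{M}-consistent formula of length $\ell$ is satisfied in an \ilgen{M}-model with $2^{2^{O(\ell\log\ell)}}$ worlds.
Consistency and provability in \il{M} are decidable in space $2^{O(\ell\log\ell)}$.
\end{theorem}
\begin{proof}
Let $\ell=|F|$. Then $m\le\ell+1$, so $\nu=2^{O(\ell\log\ell)}$, and the first claim follows from Lemmas \ref{lem:good} and \ref{lem:tree}.
Together with soundness, these lemmas also show that $F$ is consistent if and only if some position with one block is good.

A position can be stored and checked in space $\nu\,\ell^{O(1)}$.
To test goodness, run through the requests, and for each of them through all ways of appending a block, calling the test recursively.
The recursion has depth at most $\nu$, so space $\nu^2\ell^{O(1)}$ is enough.
\end{proof}

\section{\EXS-hardness}

In this section $u$ and $v$ denote words, $\eps$ is the empty word, and $|u|$ is the length of $u$.

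\subsection{Cascades}

\begin{definition}
A \emph{stage} with input alphabet $\Sigma$ and output alphabet $\Sigma'$ has a finite set $Q$ of states, an initial state $q^{\mathrm{in}}$, a set of final states, and a set of \emph{rules} $(q,c,Y)$, where
\[
q\in Q,\qquad c\in\Sigma\cup\{\eps\},\qquad \emptyset\neq Y\subseteq Q\times(\Sigma'\cup\{\eps\}).
\]
A \emph{configuration} is a triple in $\Sigma^*\times Q\times\Sigma'^*$.
The rule $(q,c,Y)$ applies to each configuration $(uc,q,v)$, and its \emph{outcomes} there are the configurations $(u,r,vb)$ with $(r,b)\in Y$.
\end{definition}

So the input is read from right to left and the output is written from left to right.
One should think of a player $\forall$ who chooses rules and a player $\exists$ who chooses outcomes.
The next definition says what each of them can achieve. In its second part, $\forall$ is also allowed to skip input letters.

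\begin{definition}
Let $T$ be a stage, $K\subseteq\Sigma^*$ and $K'\subseteq\Sigma'^*$.
Let $J$ be the least set of configurations that contains each $(u,q,v)$ with $q$ final and $v\in K'$, and that contains a configuration as soon as it contains all outcomes of some rule applicable to it.
We say that $T$ \emph{drives $u$ into} $K'$ if $(u,q^{\mathrm{in}},\eps)\in J$.

We say that $T$ \emph{confines $K$ to} $K'$ if there is a set $I$ of configurations such that:
\begin{itemize}
\item[(I1)] $(u,q^{\mathrm{in}},\eps)\in I$ for all $u\in K$;
\item[(I2)] if $(u,q,v)\in I$ and $u'$ is a prefix of $u$, then $(u',q,v)\in I$;
\item[(I3)] whenever a rule applies to an element of $I$, one of its outcomes there is in $I$;
\item[(I4)] if $(u,q,v)\in I$ and $q$ is final, then $v\in K'$.
\end{itemize}
\end{definition}

A \emph{cascade} $\mathcal C$ is a sequence of stages $T_1,\dots,T_d$, where $T_k$ has input alphabet $\Sigma_{k-1}$ and output alphabet $\Sigma_k$, all alphabets are finite, and $\Sigma_0=\emptyset$.
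Let $Q_k$ be the set of states of $T_k$ and $q_k^{\mathrm{in}}$ its initial state. Put $Q_0=\{*\}$ and regard $*$ as final.
For $0\le k\le d$ we introduce the propositional \emph{variables of level} $k$:
\[
[q,a,i,j]_k,\qquad q\in Q_k,\quad a\in\Sigma_k\cup\{\eps\},\quad i,j\in\mathbb Z/2\mathbb Z .
\]
Here $a$ is what has just been written, $i$ is the parity of the length of the unread input, and $j$ is the parity of the length of the output.
The parities will keep a letter from being read twice.

Let $\Theta$ be the conjunction of the following formulas, where $1\le k\le d$ and $P=[q',a',i',j']_{k-1}$ ranges over the variables of level $k-1$:
\begin{itemize}
\item[(A1)] $P\to\Diamond[q_k^{\mathrm{in}},\eps,j',0]_k$, if $q'$ is final;
\item[(A2)] $P\to[q,a,i,j]_k\rhd\bigvee_{(r,b)\in Y}[r,b,i+|c|,j+|b|]_k$, for each variable $[q,a,i,j]_k$ and each rule $(q,c,Y)$ of $T_k$ such that either $c=\eps$, or $c=a'$ and $i=j'$;
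\item[(A3)] $\neg[q,a,i,j]_d$, for each variable of level $d$ with $q$ final.
\end{itemize}
Put
\[
F_{\mathcal C}=[*,\eps,0,0]_0\wedge\Theta\wedge\square\Theta .
\]
This formula has modal depth at most two and is computable from $\mathcal C$ in polynomial time.

\vskip 2ex
Suppose that a world $w$ of an \ilgen{M}-model forces $F_{\mathcal C}$. Then $\Theta$ holds throughout $\{w\}\cup R[w]$.
A \emph{$k$-trace} is a sequence $(x_0,P_0),\dots,(x_s,P_s)$ with $x_l\in\{w\}\cup R[w]$ and $P_l=[q_l,a_l,i_l,j_l]_k$ such that
\[
x_l\Vdash P_l,\qquad R[x_0]\supseteq\dots\supseteq R[x_s],\qquad a_0=\eps,\qquad j_l\equiv|a_0\dots a_l|\pmod 2 .
\]
The trace \emph{spells} the word $a_0\dots a_s$.
A word is \emph{$k$-realized} if it is spelled by a $k$-trace whose last state $q_s$ is final.
The empty word is $0$-realized, and by (A3) no word is $d$-realized.

\begin{lemma}\label{lem:drive}
In this situation, if $u$ is $(k-1)$-realized and $T_k$ drives $u$ into $K'$, then some word in $K'$ is $k$-realized.
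\end{lemma}
\begin{proof}
Fix a $(k-1)$-trace $(x_0,P_0),\dots,(x_s,P_s)$ that spells $u$ and ends in a final state, with components named as above.
Say that a configuration $(u',q,v)$ is \emph{reached} if there are $l\le s$ with $u'=a_0\dots a_l$, and a $k$-trace spelling $v$ whose last pair $(y,[q,a,i,j]_k)$ satisfies $x_lRy$ and $i\equiv|u'|\pmod 2$.
By (A1) at $x_s$, the configuration $(u,q_k^{\mathrm{in}},\eps)$ is reached.

We claim that if a rule $(q,c,Y)$ applies to a reached configuration $(u''c,q,v)$, then one of its outcomes is reached.
Take $l$ and $(y,[q,a,i,j]_k)$ as above.
If $c=\eps$, put $l'=l''=l$.
Otherwise let $l'\le l$ be the largest index with $a_{l'}\neq\eps$, and put $l''=l'-1$. In this case $l'\geq1$, $a_{l'}=c$ and $j_{l'}=i$.
In both cases $u''=a_0\dots a_{l''}$, and (A2) contains the formula for $P_{l'}$, the variable $[q,a,i,j]_k$ and the given rule.
Since $y\in R[x_l]\subseteq R[x_{l'}]$, property (\ref{eq:M}) yields $(r,b)\in Y$ and a world $y'$ with
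\[
y'\in R[x_{l'}]\subseteq R[x_{l''}],\qquad R[y']\subseteq R[y],\qquad y'\Vdash[r,b,i+|c|,j+|b|]_k .
\]
Appending this world and this variable to the $k$-trace shows that $(u'',r,vb)$ is reached.

By the claim and induction on the generation of $J$, if any element of $J$ is reached, then so is some $(u',q,v)$ with $q$ final and $v\in K'$.
This $v$ is $k$-realized.
\end{proof}

The next lemma constructs models.

\begin{lemma}\label{lem:confine}
Suppose there are sets $K_k\subseteq\Sigma_k^*$ with $K_0=\{\eps\}$ and $K_d=\emptyset$ such that each $T_k$ confines $K_{k-1}$ to $K_k$.
Then $F_{\mathcal C}$ is satisfied in an \il{M}-model.
\end{lemma}
\begin{proof}
Let $I_k$ be a set of configurations as in (I1)--(I4) for $T_k$.
For a finite sequence $\alpha$ of variables, let $\out(\alpha)$ be the concatenation of their second components.
Let $W_k$ consist of the non-empty finite sequences $\alpha$ of variables of level $k$ such that $\out(\alpha)\in K_k$ or the state in the last variable of $\alpha$ is not final.
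Put $W=W_0\cup\dots\cup W_d$, and let each world force its last variable and no other.

Let $\alpha\in W_{k-1}$ end in $[q',a',i',j']_{k-1}$, and write $\out(\alpha)=ua'$.
Put $\rest(\alpha,i)=ua'$ if $i=j'$, and $\rest(\alpha,i)=u$ otherwise.
For $\beta\in W_k$ ending in $[q,a,i,j]_k$ define
\[
\alpha R_0\beta\ \Leftrightarrow\ (\rest(\alpha,i),q,\out(\beta))\in I_k .
\]
Let $R$ be the transitive closure of $R_0$.
It raises the level, so it has no infinite ascending chains. Between adjacent levels it agrees with $R_0$.
For $\beta,\gamma\in R[\alpha]$, put $\beta S_\alpha\gamma$ if and only if $R[\gamma]\subseteq R[\beta]$.
This is an \il{M}-model.

If a world $\alpha'$ is a proper prefix of $\alpha$, then $\rest(\alpha',i)$ is a prefix of $u$, and hence of $\rest(\alpha,i)$.
By (I2) we get $R_0[\alpha]\subseteq R_0[\alpha']$. Therefore, for any two worlds,
\begin{equation}\label{eq:prefix}
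\alpha'\text{ is a prefix of }\alpha\ \Rightarrow\ R[\alpha]\subseteq R[\alpha'].
\end{equation}

We check that $\Theta$ holds everywhere. The formulas (A3) hold because $K_d=\emptyset$.
Let $\alpha\in W_{k-1}$ end in $P=[q',a',i',j']_{k-1}$.

For (A1), let $q'$ be final. Then $\out(\alpha)\in K_{k-1}$, so $(\out(\alpha),q_k^{\mathrm{in}},\eps)\in I_k$ by (I1).
The sequence $\beta$ whose only entry is $[q_k^{\mathrm{in}},\eps,j',0]_k$ is in $W_k$ by (I4), and $\alpha R_0\beta$.

For (A2), let $\beta\in R[\alpha]$ end in $[q,a,i,j]_k$, and let $(q,c,Y)$ be a rule as in (A2).
Then $(\rest(\alpha,i),q,\out(\beta))\in I_k$.
The side condition of (A2) ensures that $\rest(\alpha,i)=\rest(\alpha,i+|c|)\,c$.
So the rule applies, and (I3) gives $(r,b)\in Y$ with
\[
(\rest(\alpha,i+|c|),\,r,\,\out(\beta)b)\in I_k .
\]
Let $\gamma$ be $\beta$ followed by $[r,b,i+|c|,j+|b|]_k$.
Then $\gamma\in W_k$ by (I4), $\alpha R_0\gamma$, and $\beta S_\alpha\gamma$ by (\ref{eq:prefix}). This proves (A2).

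Hence $F_{\mathcal C}$ holds at the world whose only entry is $[*,\eps,0,0]_0$.
\end{proof}

\subsection{Distance games}

We reduce from a variant of the tiling games of Chlebus \cite{Chl}.

\begin{definition}
A \emph{distance game} $\mathcal G=(\Delta,t_0,\mu,H,n)$ consists of a finite alphabet $\Delta$, a letter $t_0\in\Delta$, a non-empty list $\mu(t)$ of non-empty subsets of $\Delta$ for each $t\in\Delta$, a relation $H\subseteq\Delta^2$, and a number $n\ge1$ written in unary.
Put
\[
N=2^n,\qquad L=N^2+N .
\]
In round $j=1,\dots,L$, player $\forall$ picks $X\in\mu(t_{j-1})$ and player $\exists$ picks $t_j\in X$.
A word $t_1\dots t_s\in\Delta^*$ is \emph{faulty} if $(t_j,t_{j+N})\notin H$ for some $j$ with $1\le j\le s-N$.
Player $\forall$ wins if $t_1\dots t_L$ is faulty, and $\exists$ wins otherwise.
\end{definition}

\begin{lemma}\label{lem:game}
It is \EXS-hard to decide whether $\exists$ has a winning strategy in a given distance game.
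\end{lemma}
\begin{proof}
A language $\mathcal L$ in \EXS{} is accepted by an alternating machine in exponential time \cite{CKS}.
We may assume that its choices are binary and alternately universal and existential.
A deterministic machine can simulate it, taking the choices from its tape as they are needed.
So there are a deterministic one-tape machine $\mathcal A$ and a polynomial $p$ with the following property, for each non-empty input $x$, $n=p(|x|)$ and $N=2^n>|x|$.
When started on $N$ cells that hold $x$ followed by pairs of bits $(b_1,c_1),(b_2,c_2),\dots$, the machine $\mathcal A$ stays within these cells and halts in fewer than $N$ steps, and
\[
x\in\mathcal L\ \Leftrightarrow\ \forall b_1\exists c_1\forall b_2\exists c_2\dots\ \mathcal A\text{ accepts}.
\]

Write configurations of $\mathcal A$ as words of length $N$ in which the scanned cell also carries the state, and let a halting configuration repeat forever.
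Encode a run $C_0,\dots,C_{N-1}$ by
\[
s_1\dots s_L=C_0\,\$\,C_1\,\#\,C_2\,\#\dots C_{N-1}\,\#,\qquad s_{-1}=s_0=\$ .
\]
The symbol $s_{j+N}$ stands $N+1$ places after $s_{j-1}$. Hence there is a function $f$, depending only on $\mathcal A$, such that
\begin{equation}\label{eq:local}
s_{j+N}=f(s_{j-2},s_{j-1},s_j)\qquad(1\le j\le L-N).
\end{equation}
Namely, $f(\$,\$,s)=\$$, the value of $f$ is $\#$ on all other triples with a separator in the middle, and on the remaining triples $f$ follows the transitions of $\mathcal A$.

The letters of the game are quadruples $(s,s',s'',e)$, which hold the last three symbols written and a phase $e\in\{0,\dots,|x|,\infty\}$.
We start from $t_0=(\$,\$,\$,0)$, and each round writes one symbol as follows.
\begin{itemize}
\item If $e<|x|$, the only move writes symbol number $e+1$ of $x$, with the initial state attached if $e=0$, and increases $e$ by one.
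\item If $e=|x|$, then $\forall$ picks a bit $b$. Player $\exists$ either writes $(b,0)$ or $(b,1)$ and keeps $e$, or writes $\$$ and sets $e=\infty$.
\item If $e=\infty$, then $\exists$ writes any symbol that differs from $\$$ and does not carry the rejecting state, and keeps $e$.
\end{itemize}
Let $(t,t')\in H$ if the last symbol held by $t'$ is the value of $f$ on the triple held by $t$.
Then $\exists$ wins a play exactly when (\ref{eq:local}) holds.
The case $j=1$ demands $s_{N+1}=\$$.
Since $\$$ is written at most once, $s_1\dots s_N$ must be an initial configuration whose bits were chosen alternately by the two players.
By (\ref{eq:local}), the rest of the word must then encode the run from this configuration, and $\exists$ is able to write it if and only if the run accepts.
So $\exists$ has a winning strategy if and only if $x\in\mathcal L$.
The game is computable from $x$ in polynomial time.
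\end{proof}

\subsection{The reduction}

Given a distance game $\mathcal G$, we define a cascade of $d=4n+4$ stages.
It produces $L$ letters, spends one of them on each round of the game, and then lets $\forall$ point at two letters that violate $H$.
Two lower bounds on numbers of letters certify that their distance is exactly $N$.
We write $q\xrightarrow{c/b}r$ for the rule $(q,c,\{(r,b)\})$.

\begin{enumerate}
\item The \emph{first stage} has the rules $q^{\mathrm{in}}\xrightarrow{\eps/0}q\xrightarrow{\eps/1}q'$, and only $q'$ is final.

\item There follow $2n$ \emph{doubling stages} over $\{0,1\}$. Put $E=\{0,1\}$ for the first $n$ of them and $E=\{0\}$ for the others.
Only $q^{\mathrm{in}}$ is final. The rules are $q^{\mathrm{in}}\xrightarrow{a/a}q^{\mathrm{in}}$ for $a\notin E$, and $q^{\mathrm{in}}\xrightarrow{a/a}q_a\xrightarrow{\eps/a}q^{\mathrm{in}}$ for $a\in E$.

\item The \emph{game stage} has number $g=2n+2$. Its states are the letters of $\Delta$. All are final, and $t_0$ is initial.
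Its rules are $(t,a,\{(t',t'):t'\in X\})$ for $t\in\Delta$, $a\in\{0,1\}$ and $X\in\mu(t)$.

\item The \emph{marking stage} has as states the letters of $\Delta$ and two further states $q^{\mathrm{in}}$ and $q'$. Only $q'$ is final. For all $t,t'\in\Delta$ it has the rules
\[
q^{\mathrm{in}}\xrightarrow{t/0}q^{\mathrm{in}},\qquad q^{\mathrm{in}}\xrightarrow{t'/1}t',\qquad t'\xrightarrow{t/1}t',\qquad q'\xrightarrow{t/0}q',
\]
and it has the rule $t'\xrightarrow{t/0}q'$ whenever $(t,t')\notin H$.

\item There follow $2n$ \emph{halving stages} over $\{0,1\}$, with the same sets $E$ as in item 2.
The states are the sets $U\subseteq E$. All are final, and $\emptyset$ is initial.
The rules are $U\xrightarrow{a/a}U$ for $a\notin E$, $U\xrightarrow{a/\eps}U\cup\{a\}$ for $a\in E\setminus U$, and $U\xrightarrow{a/a}U\setminus\{a\}$ for $a\in U$.

\item The \emph{last stage} has the states $U\subseteq\{0,1\}$ and the rules $U\xrightarrow{a/\eps}U\cup\{a\}$ for $a\in\{0,1\}$. The initial state is $\emptyset$, and only $\{0,1\}$ is final.
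\end{enumerate}
Let $F_{\mathcal G}$ be the formula of this cascade.

\begin{lemma}\label{lem:real}
In every \ilgen{M}-model with a world forcing $F_{\mathcal G}$:
\begin{itemize}
\item[a)] some word of length $L$ is $(g-1)$-realized;
\item[b)] no faulty word of length $L$ is $g$-realized.
\end{itemize}
\end{lemma}
\begin{proof}
Outside the game stage, each rule has just one outcome.
So such a stage drives $u$ into $\{v\}$ whenever some run on $u$ ends in a final state with output $v$.
We use Lemma \ref{lem:drive} repeatedly.

a) The word $01$ is $1$-realized. The doubling stages turn it into a word with $N^2$ zeros and $N$ ones.

b) Suppose $t_1\dots t_L$ is $g$-realized and $(t_j,t_{j+N})\notin H$.
Let the marking stage read the whole word, leaving $q^{\mathrm{in}}$ at position $j+N$ and entering $q'$ at position $j$.
It writes $N$ ones and $N^2$ zeros.
The halving stages leave a single one and a single zero, so the last stage reaches its final state.
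Hence $\eps$ is $d$-realized, which is impossible.
\end{proof}

\begin{lemma}\label{lem:red}
The formula $F_{\mathcal G}$ is \il{M}-consistent if and only if $\exists$ has a winning strategy in $\mathcal G$.
\end{lemma}
\begin{proof}
If $\exists$ has no winning strategy, then $\forall$ has one, as the game is finite.
Then the game stage drives each word of length $L$ into the set of faulty words of length $L$.
By Lemmas \ref{lem:drive} and \ref{lem:real}, $F_{\mathcal G}$ has no \ilgen{M}-model. By Theorem \ref{thm:upper} it is inconsistent.

\vskip 1ex
Now let $\exists$ have a winning strategy. By soundness, it is enough to find sets $K_k$ as in Lemma \ref{lem:confine}.
For each stage $T_k$ other than the game stage, let $I$ consist of all configurations obtainable from some $(u,q_k^{\mathrm{in}},\eps)$ with $u\in K_{k-1}$ by applying rules and deleting final letters of the input.
Then (I1)--(I3) hold, and only (I4) has to be checked.

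Put $K_1=\{01\}$. For $1\le l\le2n$, let $K_{1+l}$ consist of the words with at most $2^l$ zeros and at most $2^{\min(l,n)}$ ones.
Then (I4) holds for the first $g-1$ stages, and the words in $K_{g-1}$ have length at most $L$.

Let $K_g$ consist of the partial plays $t_1\dots t_s$, $0\le s\le L$, from which $\exists$ has a winning strategy. None of them is faulty.
The game stage confines $K_{g-1}$ to $K_g$ by means of
\[
I=\{(u,t_s,t_1\dots t_s):t_1\dots t_s\in K_g,\ |u|+s\le L\}.
\]
Indeed, (I1), (I2) and (I4) are clear. If a rule applies to such a configuration, then $u\neq\eps$, so $s<L$, and a winning reply of $\exists$ gives an outcome in $I$.

For $0\le l\le2n$, let $K_{g+1+l}$ consist of the words that have fewer than $2^{2n-l}$ zeros \emph{or} fewer than $2^{n-\min(l,n)}$ ones.
Suppose the marking stage reaches $q'$ from the input $t_1\dots t_s\in K_g$, possibly skipping letters.
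It left $q^{\mathrm{in}}$ at some position $j'$ and entered $q'$ at some position $j<j'$, where $(t_j,t_{j'})\notin H$.
It has written at most $j'-j$ ones and at most $L-(j'-j)$ zeros.
The input is not faulty, so $j'-j\neq N$.
Hence there are fewer than $N$ ones or fewer than $N^2$ zeros, and the output is in $K_{g+1}$.

A halving stage writes at most half of the occurrences of each $a\in E$, and does not increase the number of occurrences of $a\notin E$. So (I4) holds for these stages too.
Finally, each word in $K_{d-1}$ lacks one of the two letters. So the last stage never reaches its final state, and we can put $K_d=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:main}
The logic \il{M} is \EXS-complete. Hardness holds already for formulas of modal depth two.
\end{theorem}
\begin{proof}
Theorem \ref{thm:upper} gives the upper bound.
By Lemmas \ref{lem:game} and \ref{lem:red}, consistency of formulas of modal depth two is \EXS-hard.
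Since \EXS{} is closed under complements, so is provability.
\end{proof}

The space hierarchy theorem gives $\PS\neq\EXS$, and hence the following.

\begin{corollary}
The logic \il{M} is not in \PS. It has no polynomial-time reduction to \textbf{GL}, \il{}, \il{W} or \il{P}.
\end{corollary}

\subsection{Large models}

The same formulas show that doubly exponential models cannot be avoided, in either semantics.

\begin{theorem}\label{thm:large}
For each $n\geq1$ there is an \il{M}-consistent formula of length $O(n)$ that is not satisfied in any \il{M}-model or \ilgen{M}-model with fewer than $2^{2^n}$ worlds.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the game with $\Delta=\{0,1\}^2$ and $t_0=(0,0)$ in which $\forall$ picks the first bit of each letter, $\exists$ picks the second, and
$H=\{((b,c),(b',c')):c'=b\}$.
Player $\exists$ wins by copying, so $F_{\mathcal G}$ is consistent.
The size of each stage is independent of $n$, so $|F_{\mathcal G}|=O(n)$.

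Take an \ilgen{M}-model of $F_{\mathcal G}$ and a word $z\in\{0,1\}^N$.
The game stage drives each word of length $L$ into the set of words of length $L$ whose first bits at positions $1,\dots,N$ form $z$.
By Lemmas \ref{lem:drive} and \ref{lem:real}a), some $g$-trace spells such a word.
By Lemma \ref{lem:real}b), its second bits at positions $N+1,\dots,2N$ also form $z$.
Fix such a trace, and let $x_z$ be the world in the pair that contributes the $N$-th letter.

Suppose $x_z=x_{z'}$ for some $z\neq z'$.
Follow the trace for $z$ up to and including this pair, and continue with the pairs that come after the corresponding pair in the trace for $z'$.
The inclusions and parities still match, so this is a $g$-trace.
It spells a faulty word of length $L$, and all states of the game stage are final. This contradicts Lemma \ref{lem:real}b).
Thus the $2^N$ worlds $x_z$ are distinct.
\end{proof}

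\section{Fragments and the logic $\il{M}^\omega$}

We now determine how many variables and how much modal depth are needed for hardness.
Bou and Joosten \cite{BJ} simulated a variable in \il{} by a $\rhd$-formula that inspects new worlds at the top of a model. We adapt their device to \il{M}.

\begin{theorem}
The one-variable fragment of \il{M} is \EXS-complete.
\end{theorem}
\begin{proof}
Let the variables of $A$ be among $p_0,\dots,p_{k-1}$, where $k\geq1$.
Put $G=\Diamond^k\top$ and $G_i=\Diamond^i\top\wedge\square^{i+1}\bot$.
Define a translation that commutes with $\bot$ and $\to$ by
\[
p_i^\circ=G_i\rhd G_i\wedge p,\qquad (B\rhd C)^\circ=G\wedge B^\circ\rhd G\wedge C^\circ .
\]
The formula $A^\circ$ is computable in polynomial time. We show that $\il{M}\vdash A$ if and only if $\il{M}\vdash A^\circ$.

The formulas $(\square B)^\circ$ and $(\Diamond B)^\circ$ are equivalent to $\square(G\to B^\circ)$ and $\Diamond(G\wedge B^\circ)$.
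So the translation of each axiom follows from instances of the same schema, using J1 and J2 to replace or strengthen arguments of $\rhd$. Both rules are preserved as well.
This gives one direction.

For the other, let $A$ fail somewhere in an \il{M}-model.
Add new worlds $a_i,b_i$ for $i<k$.
Extend $R$ so that every old world sees all new ones, and $a_i$ and $b_i$ see exactly the $a_j$ and $b_j$ with $j<i$.
For every world $w$, add to $S_w$ all pairs $(x,y)$ in $R[w]^2$ with $x=y$ or $xRy$.
If $w$ is old and forces $p_i$, also add $(a_i,b_i)$.
Since $a_i$ and $b_i$ have the same $R$-successors and the same $R$-predecessors, the result is an \il{M}-model.
Let $p$ hold exactly at the worlds $b_i$.

Now $G$ holds exactly at the old worlds, and $G_i$ exactly at $a_i$ and $b_i$.
So an old world forces $p_i^\circ$ if and only if it forced $p_i$.
By induction the same is true for $B^\circ$ and $B$, for every subformula $B$ of $A$. Hence $A^\circ$ fails in the new model.
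\end{proof}

The next theorem shows that one variable and depth two are optimal.
Its first part is an algorithmic version of the normal form theorem of H\'ajek and \v Svejdar \cite{HS}.

\begin{theorem}
The closed fragment of \il{M} is decidable in polynomial time.
The fragment of modal depth at most one is $\mathsf{coNP}$-complete.
\end{theorem}
\begin{proof}
In a finite \il{M}-model, let the height of a world be the length of the longest $R$-path from it.
A world has $R$-successors of all smaller heights, and $S_w$ never increases height.
By induction, the truth value of a closed formula depends only on height.
Indeed, if $a,b\in\mathbb N\cup\{\infty\}$ are the least heights at which $A$ and $B$ hold, then $A\rhd B$ holds at height $h$ if and only if $h\le a$ or $b\le a$.
This also shows that the truth value of a closed formula of modal depth $e$ is constant from height $e$ on.
So the values of all subformulas at all relevant heights can be tabulated in polynomial time.

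Let $F$ have modal depth at most one and belong to an MCS $w$, and let $\Phi$ be as in Section 2.
Take a root with the valuation of $w$.
For each $(B,C)\in\Phi^2$ that has a witness over $w$, add a leaf $(B,C)$ with the valuation of one such witness.
Let the preorder of the root relate two leaves exactly when they have the same second component.
This is an \il{M}-model.
The formulas in $\Phi$ do not contain $\rhd$, so they hold at a leaf exactly when they belong to its witness.
By parts a), c) and d) of Lemma \ref{lem:labels}, the root agrees with $w$ on all subformulas of $F$.
Thus consistent formulas have models with at most $|\Phi|^2+1$ worlds, and provability is in $\mathsf{coNP}$.
Hardness is inherited from classical logic.
\end{proof}

We finish with the principles that are true under all arithmetical readings.
The reduction to \il{M} used below is essentially the one in \cite{Ber}. We include the short argument.

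\begin{corollary}
The logic $\il{M}^\omega$ is \EXS-complete.
\end{corollary}
\begin{proof}
By the arithmetical completeness theorems, $\il{M}\vdash A$ if and only if $\il{M}^\omega\vdash\square A$. This gives hardness.

Let $A^+$ be the conjunction of the formulas $B\to\Diamond B$ for all subformulas $B\rhd C$ of $A$.
For the upper bound we show that $\il{M}^\omega\vdash A$ if and only if $\il{M}\vdash A^+\to A$.
One direction is clear, since $\il{M}^\omega\vdash A^+$.
For the other, let $w$ force $A^+\wedge\neg A$ in an \il{M}-model.
Add a world $w'$ with the valuation of $w$, and with
\[
R[w']=\{w\}\cup R[w],\qquad S_{w'}=S_w\cup(\{w\}\times R[w']).
\]
This is again an \il{M}-model.
If $w$ forces both $B$ and a subformula $B\rhd C$ of $A$, then it forces $\Diamond B$, and hence $\Diamond C$.
It follows that $w'$ and $w$ agree on all subformulas of $A$, and that $w'\Vdash A^+\wedge\neg A$.
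Repeating this step gives arbitrarily long $R$-chains of worlds that refute $A$.
A formula $\square D\to D$ fails at no more than one world of a chain.
So any finitely many such formulas hold together at some world that refutes $A$, and $\il{M}^\omega\nvdash A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} A.~Berarducci, The interpretability logic of Peano arithmetic, \emph{Journal of Symbolic Logic} 55 (1990), 1059--1089.

\bibitem{BGJ} M.~B\'ilkov\'a, E.~Goris, J.~J.~Joosten, Smart labels, in: \emph{Liber Amicorum for Dick de Jongh}, ILLC, Amsterdam, 2004. Expanded version, with L.~Mikec: arXiv:2003.04623.

\bibitem{BJ} F.~Bou, J.~J.~Joosten, The closed fragment of IL is PSPACE hard, \emph{Electronic Notes in Theoretical Computer Science} 278 (2011), 47--54.

\bibitem{CZ} A.~Chagrov, M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{CKS} A.~K.~Chandra, D.~C.~Kozen, L.~J.~Stockmeyer, Alternation, \emph{Journal of the ACM} 28 (1981), 114--133.

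\bibitem{Chl} B.~S.~Chlebus, Domino-tiling games, \emph{Journal of Computer and System Sciences} 32 (1986), 374--392.

\bibitem{Fine} K.~Fine, Logics containing K4. Part II, \emph{Journal of Symbolic Logic} 50 (1985), 619--651.

\bibitem{HM} P.~H\'ajek, F.~Montagna, The logic of $\Pi_1$-conservativity, \emph{Archive for Mathematical Logic} 30 (1990), 113--123.

\bibitem{HS} P.~H\'ajek, V.~\v Svejdar, A note on the normal form of closed formulas of interpretability logic, \emph{Studia Logica} 50 (1991), 25--28.

\bibitem{dJV} D.~de~Jongh, F.~Veltman, Provability logics for relative interpretability, in: \emph{Mathematical Logic}, Plenum Press, New York, 1990, 31--42.

\bibitem{Overview} J.~J.~Joosten, J.~Mas~Rovira, L.~Mikec, M.~Vukovi\'c, An overview of Generalised Veltman Semantics, arXiv:2007.04722, 2020.

\bibitem{Mik} L.~Mikec, Complexity of the interpretability logics ILW and ILP, \emph{Logic Journal of the IGPL} 31 (2023), 194--213.

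\bibitem{MPV} L.~Mikec, F.~Pakhomov, M.~Vukovi\'c, Complexity of the interpretability logic IL, \emph{Logic Journal of the IGPL} 27 (2019), 1--7.

\bibitem{MV} L.~Mikec, M.~Vukovi\'c, Interpretability logics and generalised Veltman semantics, \emph{Journal of Symbolic Logic} 85 (2020), 749--772.

\bibitem{Sch} Ph.~Schnoebelen, Verifying lossy channel systems has nonprimitive recursive complexity, \emph{Information Processing Letters} 83 (2002), 251--261.

\bibitem{Sha} V.~Yu.~Shavrukov, The logic of relative interpretability over Peano arithmetic (in Russian), preprint, Steklov Mathematical Institute, Moscow, 1988.

\end{thebibliography}

\end{document}
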